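# The fourth order twist response of two- and three-dimensional logarithmic plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dip in the fourth order coefficient $\epsilon_4$ of the twist free energy is used as numerical evidence for a Kosterlitz-Thouless transition. We determine rigorously whether this dip survives the thermodynamic limit in lattice logarithmic plasmas. In the two-dimensional Coulomb gas it does: its depth is bounded away from zero uniformly in the system size $L$. In the three-dimensional logarithmic gas it does not: $\epsilon_4$ is bounded by a negative power of $L$, uniformly over all temperatures. For the latter gas we also derive the finite-size crossover function of the inverse dielectric constant. The apparent transition lies at $T\sim E/\ln L$, where $E$ is the energy of an elementary dipole.

## I. INTRODUCTION

The monopoles of a compact $U(1)$ gauge field in $2+1$ dimensions form a screened Coulomb gas [1]. Critical matter fields can make their interaction logarithmic, and it was proposed that the monopoles then unbind in a Kosterlitz-Thouless (KT) transition [2]. Herbut and Seradjeh argued that screening by dipoles prevents this [3], whereas simulations showed two apparent phases [4].

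The hallmark of a KT transition is a jump in the stiffness. Minnhagen and Kim proposed to detect it through the fourth order response to a twist [5]. Børkje, Kragset and Sudbø carried this test over to gases of charges [6]. For the 2D Coulomb gas they found a dip in $\epsilon_4$, with extrapolated depth $0.047\pm0.005$. For the 3D logarithmic gas they extrapolated its position to $T=0.30\pm0.04$, but could not decide whether its depth stays finite.

Much has since been proved in two dimensions at fixed temperature. Beyond the low-temperature theory of Fröhlich and Spencer [7], Lammers established a gap in the effective temperature of the dual height model [8]. A recent preprint obtains the Gaussian scaling limit and the universal jump up to and including $T_c$ [9]. These results do not decide the fate of the dip. Indeed, Ref. [9] implies $\epsilon_4\to0$ at every fixed temperature, so a surviving dip must sit at a temperature that moves with $L$. The continuum theory expected there, the marginal sine-Gordon model, is the subject of Ref. [10]; we neither use that work nor make a detailed comparison with it.

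Here we prove estimates that are uniform in temperature. Theorem 1 shows that the 2D dip survives, because the charge fluctuations cannot be Gaussian while $\epsilon^{-1}$ passes through small values. Theorem 2 settles the 3D question of Ref. [6] in the negative, and gives a quantitative form of the dipole screening predicted in Ref. [3]. Neither theorem relies on Ref. [9].

## II. MODEL

Consider a periodic lattice of $N=L^d$ sites, with $d=2$ or $3$ and $L\ge6$ even. Neutral integer configurations $m$ have weight $e^{-H(m)/T}$, where, as in Refs. [4,6],

$$H(m)=\tfrac12\,m\cdot Vm,\qquad V_q=\frac{4\pi^2}{\lambda_q^{d/2}},\qquad \lambda_q=2\sum_\mu(1-\cos q_\mu).$$

Let $k=2\pi/L$ also denote the smallest wave vector along the first axis, and let $m_k=\sum_x m(x)e^{ikx_1}$. The second and fourth order twist coefficients of Ref. [6] are

$$\epsilon^{-1}=1-\frac{V_k}{NT}\langle|m_k|^2\rangle,\qquad \epsilon_4=\frac1{T^3}\Big(\langle|m_k|^2\rangle^2-\tfrac12\langle|m_k|^4\rangle\Big).$$

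The dual variables are integer heights $h$, defined modulo a common shift, with weight $\exp(-\frac T2h\cdot\lambda^{d/2}h)$. Here $\lambda$ denotes minus the lattice Laplacian. Put

$$u(x)=\sqrt{\frac{2V_k}{NT}}\cos kx_1,\qquad X=m\cdot u,\qquad Y=\sqrt{\frac{2T\lambda_k^{d/2}}N}\sum_xh(x)\cos kx_1 .$$

Appendix A shows that

$$M(z):=\langle e^{zY}\rangle=e^{z^2/2}\langle e^{izX}\rangle, \tag{1}$$

$$\epsilon^{-1}=\langle Y^2\rangle=1-\langle X^2\rangle,\qquad \epsilon_4=-\Big(\frac N{V_k}\Big)^2\frac{\kappa}{3T}, \tag{2}$$

where $\kappa$ is the common fourth cumulant of $X$ and $Y$. As $L\to\infty$, $N/V_k$ tends to $1$ for $d=2$ and to $2\pi$ for $d=3$.

## III. CUMULANT ARGUMENT

Both ensembles are Gaussian weights $e^{-n\cdot An/2}$ on a lattice $\mathcal L$. For such a weight define

$$f_A(t)=\frac{\sum_{n\in\mathcal L}e^{-(n+t)\cdot A(n+t)/2}}{\sum_{n\in\mathcal L}e^{-n\cdot An/2}},\qquad \psi_A(p)=\ln\langle e^{n\cdot p}\rangle=\tfrac12p\cdot A^{-1}p+\ln f_A(A^{-1}p).$$

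The function $f_A$ is even and $\mathcal L$-periodic. We use three known facts. The first follows from Poisson summation, and the other two are due to Regev and Stephens-Davidowitz [11].

* **(G1)** $0<f_A\le1$, and hence $\psi_A(p)\le\frac12p\cdot A^{-1}p$.
* **(G2)** $f_A(t+t')f_A(t-t')\ge f_A(t)^2f_A(t')^2$.
* **(G3)** Passing to a sublattice cannot increase $f_A$. It therefore cannot increase $\psi_A$ or the variance of a linear observable.

Applying (G3) to the diagonal of $\mathcal L\oplus\mathcal L$ gives

$$\psi_{A+B}(p+p')\le\psi_A(p)+\psi_B(p'),\qquad f_{A+B}\le f_A. \tag{3}$$

Semidefinite $B$ is covered by taking a limit. For the heights, Eq. (3) shows that $\epsilon^{-1}/T$ is nonincreasing in $T$. Applied to $j$ equal forms, it gives $\epsilon^{-1}(jT)\le\epsilon^{-1}(T)$ for positive integers $j$. Together these imply

$$\epsilon^{-1}(T')\le2\epsilon^{-1}(T)\qquad(T'\ge T). \tag{4}$$

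By (G1), $M(z)\le e^{z^2/2}$ for real $z$, so $\langle Y^6\rangle$ is bounded. Consequently

$$\kappa\le\langle Y^2\rangle^{1/2}\langle Y^6\rangle^{1/2}\le C\sqrt{\epsilon^{-1}}. \tag{5}$$

Positivity of $\kappa$ was proved in Ref. [11]. The duplication used there also shows that a small $\kappa$ makes the whole distribution nearly Gaussian.

**Lemma 1.** *We have $\kappa\ge0$, and for real or purely imaginary $z$,*
$$\big|\ln M(z)-\tfrac12\epsilon^{-1}z^2\big|\le\sqrt\kappa\,|z|^2e^{|z|^2}.$$

*Proof.* Take independent copies $h,h'$ and condition on the class $\mathcal C$ of $h+h'$ modulo $2\mathcal L$. The weight factorizes in $h+h'$ and $h-h'$. Given $\mathcal C$, the variables $Y+Y'$ and $Y-Y'$ are therefore independent, identically distributed and symmetric.

Let $Q=\langle(Y+Y')^2\mid\mathcal C\rangle$ and $G=\langle e^{z(Y-Y')}\mid\mathcal C\rangle$. Both are real, and

$$\langle Q\rangle=2\epsilon^{-1},\qquad \langle Q^2\rangle=\langle(Y^2-Y'^2)^2\rangle=2\kappa+\langle Q\rangle^2,$$
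$$\langle G\rangle=M(z)^2,\qquad\langle G^2\rangle=M(2z),\qquad\langle QG\rangle=2(MM''-M'^2).$$

Thus $\operatorname{Var}Q=2\kappa$. The Cauchy-Schwarz inequality for the covariance of $Q$ and $G$ gives

$$|(\ln M)''-\epsilon^{-1}|\le\sqrt{\kappa M(2z)}\,/M(z)^2 .$$

For real $z$, we have $M(z)\ge1$ and $M(2z)\le e^{2z^2}$. For imaginary $z$, we have $M(2z)\le1$, and Eq. (1) gives $M(z)\ge e^{-|z|^2/2}$. In both cases the right side is at most $\sqrt\kappa\,e^{|z|^2}$. Integrating twice proves the lemma. ∎

## IV. RESULTS

### A. 2D Coulomb gas

Write $\epsilon=1/\epsilon^{-1}$ for the dielectric constant at wave vector $k$.

**Theorem 1.** *Let $d=2$.*

*(a) For every $T_0>0$ there is a constant $C$ such that, for all even $L\ge6$ and all $T\ge T_0$,*
$$C\le\epsilon\le L^2/C\quad\Longrightarrow\quad\kappa\ge e^{-C\epsilon}.$$

*(b) There are constants $\eta,c>0$ and $0<T_0<T_1$ such that every large even $L$ has a temperature $T_L\in[T_0,T_1]$ at which $\epsilon^{-1}=\eta$ and $\epsilon_4\le-c$. In particular,*
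$$\liminf_{L\to\infty,\ L\ \mathrm{even}}\ \sup_{T>0}\,(-\epsilon_4)>0 .$$

The proof considers the cost of a step in the height field. Expensive steps make $Y$ concentrate near zero, while cheap steps give it a heavy tail. A Gaussian with small variance is incompatible with both.

**Transfer operators.** Let $Z_{v,w}$ be the partition function of heights that increase by $v$ around the horizontal cycle and by $w$ around the vertical cycle. The physical ensemble is $Z=Z_{0,0}$. Unnormalized expectations are written $Z_{v,w}[\,\cdot\,]$.

Describe a row by its increments $n(x)=h(x+\hat e_1)-h(x)$. On rows with $\sum n=v$, define

$$\mathcal T_v(n,n')=e^{-T|n|^2/4}\Big(\sum_je^{-T|j|^2/2}\Big)e^{-T|n'|^2/4},$$

where the vertical increments $j\in\mathbb Z^L$ satisfy $j(x_1+1)-j(x_1)=n'(x_1)-n(x_1)$. The middle factor is a periodized Gaussian. Hence $\mathcal T_v$ is positive semidefinite and trace class, with positive entries.

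Let $\Lambda_v=\Lambda_{-v}$ be its largest eigenvalue, and let $\Omega$ be the normalized positive top eigenvector of $\mathcal T_0$. Put

$$\tilde Z_v=\operatorname{Tr}\mathcal T_v^L=\sum_wZ_{v,w},\qquad\Delta=\ln\frac{\Lambda_0}{\Lambda_2},\qquad\vartheta=\sum_{w\in\mathbb Z}e^{-Tw^2/4}.$$

On a torus of width $a$ and height $b$, subtracting the linear part of $h$ and using (G1) gives

$$Z_{0,w}\le e^{-Tw^2a/(2b)}Z_{0,0}. \tag{6}$$

The following lemma is proved in Appendix B.

**Lemma 2.** *(a) $\tilde Z_0\le3\vartheta^3\Lambda_0^L$. (b) Every eigenvalue of $\mathcal T_0$ with an eigenfunction odd under $n\to-n$ is at most $\Lambda_2$.*

We also need to remove the sum over vertical windings. Let $g\ge0$ depend on the horizontal increments in rows $0,\dots,L/2$, and let $G$ be the product of $g$ and its mirror image. Then

$$Z_{0,w}[G]=\sum_{\phi,\phi'}K(\phi,\phi')K(\phi+w,\phi').$$

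Here $\phi,\phi'$ are the heights in rows $0$ and $L/2$, modulo a common shift, and $K$ is the weight of one half, including $g$. Cauchy-Schwarz gives $Z_{0,w}[G]\le Z[G]$. Apply this to $G^2$ and use Eq. (6):

$$\frac{\tilde Z_0[G]}{\tilde Z_0}\le\frac1Z\sum_wZ_{0,w}^{1/2}\,Z_{0,w}[G^2]^{1/2}\le\vartheta\,\langle G^2\rangle^{1/2}. \tag{7}$$

**Lemma 3.** *Let $0<R\le L$.*

*(i) If $L\Delta\ge R$, then $P(|Y|\le8\pi/R)\ge(12\vartheta^4)^{-2}$.*

*(ii) If $L\Delta\le R$, then for $z\ge0$,*
$$\ln M(z)\ge\frac{4\sqrt{2T}}\pi z-4R-2\ln(9\vartheta^7).$$

*Proof of (i).* Let $P_\infty$ be the stationary Markov chain of rows with transition kernel $\mathcal T_0(n,n')\Omega(n')/(\Lambda_0\Omega(n))$. The row observable

$$O(x_2)=\sqrt{2/L}\,\sum_{x_1}h(x)\cos kx_1$$

is an odd linear function of $n$, while $\Omega$ is even. By Lemma 2(b),

$$\langle O(0)O(\tau)\rangle_\infty=\int\mu^{|\tau|}\,d\nu(\mu)$$

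for a positive measure $\nu$ on $[0,e^{-\Delta}]$.

The difference $O(1)-O(0)$ is a linear functional of the vertical increments with unit norm. By (G1), its variance is at most $1/T$ on a torus of any height, with vertical windings summed. Letting the height tend to infinity gives $2\int(1-\mu)\,d\nu\le1/T$. Therefore

$$\sum_{\tau\in\mathbb Z}\langle O(0)O(\tau)\rangle_\infty=\int\frac{1+\mu}{1-\mu}\,d\nu\le\frac1{T(1-e^{-\Delta})^2}.$$

Now $Y=\sqrt{T\lambda_k/L}\,\sum_{x_2}O(x_2)$. Let $Y_+$ be the part from rows $0,\dots,L/2$, with the two end rows given weight $\frac12$. The correlations are nonnegative and $L(1-e^{-\Delta})\ge R/2$, so

$$\langle Y_+^2\rangle_\infty\le\frac{\lambda_k}{2(1-e^{-\Delta})^2}\le\frac{8\pi^2}{R^2}.$$

Thus $\mathcal E=\{|Y_+|\le4\pi/R\}$ has $P_\infty(\mathcal E)\ge\frac12$.

Let $K_{\mathcal E}$ be the kernel of $\mathcal T_0^{L/2}$ restricted to row sequences in $\mathcal E$. Let $G$ be the indicator that both $\mathcal E$ and its mirror image occur. Then

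$$\tilde Z_0[G]=\sum_{n,n'}K_{\mathcal E}(n,n')^2\ge(\Omega,K_{\mathcal E}\Omega)^2=\Lambda_0^LP_\infty(\mathcal E)^2\ge\tfrac14\Lambda_0^L.$$

Lemma 2(a) and Eq. (7) give $\langle G\rangle\ge(12\vartheta^4)^{-2}$. Finally, $G=1$ implies $|Y|\le8\pi/R$.

*Proof of (ii).* Summation by parts gives

$$Y=-\frac{\sqrt{2T}}L\sum_xn(x)\sin\big(k(x_1+\tfrac12)\big). \tag{8}$$

Let $Y_\ell$ be the part with $0\le x_1<L/2$. The other part is its mirror image under $x_1\to-x_1$.

Fix $w$, and let $K_t(\phi,\phi')$ be the weight of the left half, multiplied by $e^{tY_\ell}$, with boundary columns $\phi,\phi'$. Then

$$Z_{v,w}[e^{tY_\ell}]=\sum K_t(\phi,\phi')K_0(\phi+v,\phi')\le Z_{0,w}[e^{tY}]^{1/2}Z_{0,w}^{1/2}.$$

Summing over $w$ and applying Cauchy-Schwarz again yields

$$\tilde Z_v[e^{tY_\ell}]\le\tilde Z_0[e^{tY}]^{1/2}\tilde Z_0^{1/2}.$$

Take $v=-2$. By translation invariance each $n(x)$ has mean $-2/L$ in this sector. Hence $Y_\ell$ has mean $2\sqrt{2T}/(L\sin(\pi/L))\ge2\sqrt{2T}/\pi$. Jensen's inequality and Eq. (7) give, for $t\ge0$,

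$$\Big(\frac{\tilde Z_2}{\tilde Z_0}\Big)^2e^{4\sqrt{2T}\,t/\pi}\le\frac{\tilde Z_0[e^{tY}]}{\tilde Z_0}\le\vartheta M(2t)^{1/2}.$$

Since $\tilde Z_2\ge\Lambda_2^L$, Lemma 2(a) gives $\tilde Z_2/\tilde Z_0\ge e^{-R}/(3\vartheta^3)$. Setting $z=2t$ finishes the proof. ∎

*Proof of Theorem 1(a).* Let $\vartheta_0\ge\vartheta$ be the value of $\vartheta$ at $T_0$, and set

$$b=300\,(12\vartheta_0^4)^2,\qquad R=b\sqrt\epsilon,\qquad s_0=\frac R{8\pi},\qquad z_0=\frac{2\pi R}{\sqrt{2T_0}},\qquad\zeta=\max(s_0,z_0).$$

Taking $C\ge b^2$ ensures $R\le L$. Suppose that $\sqrt\kappa\,\zeta^2e^{\zeta^2}\le1$. By Lemma 1, $\ln M(z)$ then differs from $z^2/(2\epsilon)$ by at most $1$ for real or imaginary $z$ with $|z|\le\zeta$.

The function

$$\frac2{s_0}\int_0^{s_0}\Big(1-\frac s{s_0}\Big)\cos(sY)\,ds=\Big(\frac{\sin(s_0Y/2)}{s_0Y/2}\Big)^2$$

is nonnegative, and exceeds $0.9$ when $|Y|\le1/s_0$. Therefore

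$$P(|Y|\le8\pi/R)\le\frac3{s_0}\int_0^{s_0}M(is)\,ds\le\frac{3e}{s_0}\sqrt{\frac{\pi\epsilon}2}<\frac{300}b .$$

This excludes case (i) of Lemma 3. Case (ii), evaluated at $z_0$, then gives

$$4b\sqrt\epsilon-2\ln(9\vartheta_0^7)\le\ln M(z_0)\le1+\frac{\pi^2b^2}{T_0}.$$

This is false when $\epsilon$ exceeds a constant depending only on $T_0$. The supposition must fail, so $\kappa>\zeta^{-4}e^{-2\zeta^2}\ge e^{-C\epsilon}$ for large enough $C$. ∎

*Proof of Theorem 1(b).* The Fröhlich-Spencer theorem [7], in the periodic form of Theorem 1.1 of Ref. [12], provides a $T_0>0$ such that $\epsilon^{-1}(T_0)\ge\frac12$ for all even $L$. Take $C$ from part (a), and fix $0<\eta<\min(1/2,\,1/C,\,2T_0/\pi)$.

Height increments form a sublattice of the lattice of all integer edge variables. By Eq. (8) and (G3),

$$\epsilon^{-1}\le T\,\frac{\sum_{j\in\mathbb Z}j^2e^{-Tj^2/2}}{\sum_{j\in\mathbb Z}e^{-Tj^2/2}}.$$

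This is below $\eta$ at some $T_1>T_0$ independent of $L$. Continuity gives $T_L\in[T_0,T_1]$ with $\epsilon^{-1}=\eta$. For large $L$, part (a) gives $\kappa\ge e^{-C/\eta}$ there, and Eq. (2) gives the claim. ∎

### B. 3D logarithmic system

The energy of a nearest neighbour dipole on the infinite lattice is

$$E=\frac{2\pi^2}3\int_{[-\pi,\pi]^3}\frac{d^3q}{(2\pi)^3}\,\lambda_q^{-1/2}.$$

Define

$$\rho=e^{-E/T},\qquad y=\frac{4\pi L}T\,e^{-E/T}.$$

**Theorem 2.** *Let $d=3$. There are constants $c,C>0$ such that, for all large even $L$,*

$$\sup_{T>0}|\epsilon_4|\le CL^{-c},\qquad\sup_{0<T\le E}\Big|\epsilon^{-1}-\frac1{1+y}\Big|\le CL^{-c},\qquad\sup_{T\ge E}\epsilon^{-1}\le CL^{-c}.$$

*In particular, any temperature at which $\epsilon^{-1}=\frac12$ satisfies $E/T=\ln L+\ln\ln L+O(1)$.*

We bound the generating function of $X$ from above and its variance from below, and show that the bounds match. The main work concerns the window $T_-\le T\le T_+$, where

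$$T_-=\frac E{2\ln L},\qquad T_+=\frac{2E}{\ln L}.$$

Constants $c,C>0$ may change from line to line, and do not depend on $L$ or $T$.

**A finite-range comparison gas.** Write $(1-s)^{-3/2}=\sum_jc_js^j$, so that $c_j\asymp(1+j)^{1/2}$. With $v_0=4\pi^2\,12^{-3/2}$, put

$$V^{(r)}_q=v_0\sum_{j=0}^rc_j(1-\lambda_q/12)^j,\qquad H_r(m)=\tfrac12m\cdot V^{(r)}m.$$

This interaction has range $r$ in graph distance, and $v_0\le V^{(r)}_q\le V_q$. Its dipole energy $E_r$, and the dipole energy $E_L$ of $V$ on the torus, both equal $E+O(1/r)$. Indeed, the $j$th term contributes $O(j^{1/2}j^{-5/2})$ to either dipole energy.

A *cluster* is a nonzero integer configuration whose support is connected by steps of length at most $r$. The word *dipole* will mean a nearest neighbour pair of charges $\pm1$. Every configuration splits into clusters, and $H_r$ is additive over them. Appendix C proves the following.

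**Lemma 4.** *There is $\gamma>0$ with the following property. Let $\delta>0$ be sufficiently small, $r=\lfloor L^\delta\rfloor$, and $L$ large. For $T\le T_+$ and $T'\in\{T,4T\}$,*
$$\sum_ne^{-H_r(n)/T'}\,e^{2|n|_1/\sqrt T}\le e^{-(E+\gamma)/T'},$$
*where $n$ runs over clusters other than dipoles that contain a given site. If the sum is restricted to clusters that have nonzero total charge or $|n|_1\ge r$, the bound improves to $e^{-10E/T'}$.*

Fix $\delta$ so small that, in addition, $r^6e^{-v_0/4T}$, $r^2e^{-\gamma/T}$ and $r^2\rho/T$ are $O(L^{-c})$ for $T\le T_+$. Define

$$e_x=\delta_{x+\hat e_1}-\delta_x,\qquad a_x=e_x\cdot u,\qquad\alpha=\sum_xa_x^2=\frac{\lambda_kV_k}T.$$

Then $|u|\le T^{-1/2}$ and $|a_x|\le C/(L\sqrt T)$. Also $2\rho\alpha=y\,(1+O(L^{-2}))$.

**Upper bound.** Consider the gas with energy $H_r$ and no neutrality constraint. The sign of each cluster can be reversed independently. Any given set of distinct clusters occurs with probability at most $\prod e^{-H_r(n)/T}$. Expanding the product over clusters therefore gives, for $|s|\le1$,

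$$\langle e^{sX}\rangle_r=\Big\langle\prod_n\cosh(s\,n\cdot u)\Big\rangle_r\le e^{y_+s^2/2},\qquad y_+=2\sum_ne^{-H_r(n)/T}\big(\cosh(n\cdot u)-1\big).$$

For $T\le T_+$ there are three contributions to $y_+$.

* Dipoles contribute $4e^{-E_r/T}\sum_x(\cosh a_x-1)$.
* Other neutral clusters satisfy $|n\cdot u|\le r|n|_1^2\max|a_x|$. By $\cosh t-1\le t^2e^{|t|}$ and Lemma 4, they contribute at most $Cr^2\alpha\rho\,e^{-\gamma/T}$.
* Charged clusters contribute at most $CNe^{-10E/T}\le C\alpha\rho L^{-2}$.

It follows that

$$y_+=y\,(1+O(L^{-c}))\quad(T_-\le T\le T_+),\qquad y_+\le\frac{CL}Te^{-0.9E/T}\quad(T\le T_-). \tag{9}$$

Now apply Eq. (3) to $V=V^{(r)}+(V-V^{(r)})$, splitting the source as $\theta su+(1-\theta)su$. Use (G3) to drop neutrality in the first part, and (G1) in the second. This gives

$$\ln\langle e^{sX}\rangle\le\tfrac12s^2\big[\theta^2y_++(1-\theta)^2\beta\big],\qquad\beta=\frac{V_k}{V_k-V_k^{(r)}}=1+O(r^{3/2}L^{-3}).$$

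Minimizing over $\theta\in[0,1]$, we obtain

$$\ln\langle e^{sX}\rangle\le\tfrac12S_+s^2\quad(|s|\le1),\qquad S_+=\frac{y_+\beta}{y_++\beta}. \tag{10}$$

**Lower bound.** We use a discrete inequality of Cramér-Rao type. Let $f=f_{V/T}$ on the neutral lattice, and put

$$W(x-x')=e_x\cdot Ve_{x'},\qquad f_1=f(e_x/2),\qquad f_{xx'}=f\big((e_x+e_{x'})/2\big),$$
$$J_x=2\sinh\frac{e_x\cdot Vm}{2T}.$$

Completing the square gives $\langle e^{t\cdot Vm/T}\rangle=e^{H(t)/T}f(t)$. Periodicity gives $f((e_x-e_{x'})/2)=f_{xx'}$. The measure tilted by $t=e_x/2$ is symmetric under $m\to e_x-m$, so its mean is $e_x/2$. These observations yield the exact identities

$$\langle XJ_x\rangle=a_x\,e^{W(0)/8T}f_1,\qquad\langle J_xJ_{x'}\rangle=4e^{W(0)/4T}\sinh\frac{W(x-x')}{4T}\,f_{xx'}.$$

Cauchy-Schwarz for $X$ and $\sum_xa_xJ_x$ now gives

$$\langle X^2\rangle\ge\frac{\alpha^2f_1^2}D,\qquad D=4\sum_{x,x'}a_xa_{x'}\sinh\frac{W(x-x')}{4T}\,f_{xx'}. \tag{11}$$

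Assume $T_-\le T\le T_+$. Restricting to the sublattice $\mathbb Ze_x$ in (G3), and then using (G2), we find

$$f_1\ge2\rho^{1/4}(1-O(L^{-c})),\qquad f_{xx'}\ge f_1^2. \tag{12}$$

For an upper bound on $f_{xx'}$, let $x,x'$ be more than $r^2$ apart. By Eq. (3) and (G3), we may replace $H$ by $H_r$ and drop neutrality. The numerator of $f_{xx'}$ becomes the sum of $e^{-H_r(n)/4T}$ over $n=2m+e_x+e_{x'}$.

Remove from $n$ the clusters containing $x$ and $x'$. The remainder is twice an integer configuration, so its total weight is at most the denominator. If the two clusters coincide, they contain more than $r$ charges. Lemma 4 gives

$$f_{xx'}\le\big(2e^{-E_r/4T}+e^{-(E+\gamma)/4T}\big)^2+e^{-10E/4T}.$$

Together with Eq. (12), this shows that $f_{xx'}=4\rho^{1/2}(1+O(L^{-c}))$ for distant pairs.

We also have $W(0)=2E_L$ and

$$|W(z)|\le W(0)-v_0\quad(z\ne0),\qquad|W(z)|\le C(1+|z|)^{-2}. \tag{13}$$

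The first bound follows from $(e_x\pm e_{x'})\cdot V(e_x\pm e_{x'})\ge2v_0$. For the second, split the symbol of $W$ into smooth dyadic shells $|q|\asymp2^{-j}$. Each has a kernel of size $O(2^{-2j}(1+2^{-j}|z|)^{-4})$. Only $2^j\le CL$ contribute on the torus, and periodizing and summing proves the bound.

We can now evaluate $D$ in three parts, using $2|a_xa_{x'}|\le a_x^2+a_{x'}^2$ for the errors.

* The diagonal contributes $2\alpha\rho^{-1/2}(1+O(L^{-c}))$, since $f_{xx}=1$.
* Distinct pairs within distance $r^2$ contribute at most $Cr^6e^{-v_0/4T}\alpha\rho^{-1/2}$, by Eq. (13) and $f\le1$.
* For distant pairs, $|W|/T=O(L^{-c})$, so the hyperbolic sine can be linearized. Since $\sum_z|W(z)|\le CL\le CT\alpha$, they contribute $(4\rho^{1/2}/T)\sum_{\rm distant}a_xa_{x'}W+O(L^{-c}\rho^{1/2}\alpha^2)$.

Extending the last sum to all pairs changes its contribution by $O(\rho^{1/2}\alpha r^2/T)$, which is negligible compared with the diagonal. The full sum is $a\cdot Wa=T\alpha^2$. Hence

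$$D=2\alpha\rho^{-1/2}(1+2\rho\alpha)(1+O(L^{-c})),$$

and Eqs. (11) and (12) give

$$\langle X^2\rangle\ge\frac y{1+y}-CL^{-c}. \tag{14}$$

*Proof of Theorem 2.* Put $S=\langle X^2\rangle$. In the window $[T_-,T_+]$, Eqs. (9), (10) and (14) show that $S$ and $S_+$ both equal $y/(1+y)+O(L^{-c})$. This proves the formula for $\epsilon^{-1}$ there. Since $X$ is symmetric, Eq. (10) also gives, for $|s|\le1$,

$$1+\frac{Ss^2}2+\frac{(\kappa+3S^2)s^4}{24}\le\langle e^{sX}\rangle\le1+\frac{S_+s^2}2+\frac{S_+^2s^4}8+Cs^6.$$

Thus $\kappa\le CL^{-c}s^{-2}+Cs^2$. Choosing $s=L^{-c/4}$ bounds $\kappa/T$ by a negative power of $L$.

For $T\le T_-$, Eq. (10) gives $S\le y_+$ and $\kappa\le\langle X^4\rangle\le Cy_+$. By Eq. (9), $y_+/T\le CLe^{-0.8E/T}\le CL^{-0.6}$. The same bound holds for $y/T$, so the claims follow in this range.

For $T\ge T_+$, note that $y(T_+)\ge cL^{1/2}$. Equation (4) therefore gives $\epsilon^{-1}\le CL^{-c}$, and Eq. (5) bounds $\kappa/T$ by a negative power of $L$. As $y$ increases with $T$ for $T\le E$, the formula for $\epsilon^{-1}$ holds here too.

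Equation (2) converts the bounds on $\kappa/T$ into the bound on $\epsilon_4$. Finally, $\epsilon^{-1}=\frac12$ forces $y=1+O(L^{-c})$, which gives the stated temperature. ∎

## V. COMMENTS ON UNIVERSALITY

We use Ref. [9] only in this section. With $T=\pi^2/\beta$ in its notation, its Theorem 1.1 and the accompanying extension to arbitrary side lengths state the following. In two dimensions, at every fixed $T$,

$$M(z)\to e^{\sigma(T)z^2/2}\qquad(z\ \text{real}).$$

Here $\sigma(T)\ge2T/\pi$ for $T\le T_c$, with equality at $T_c$, and $\sigma(T)=0$ for $T>T_c$.

It follows that $\epsilon_4\to0$ at every fixed temperature. Combined with Theorem 1, this gives

$$\sup_T\lim_L\,(-\epsilon_4)=0<\liminf_L\sup_T\,(-\epsilon_4).$$

The temperatures in Theorem 1(b) approach $T_c$ from above. Indeed, $\epsilon^{-1}/T$ is nonincreasing and $\eta/T_L\le\eta/T_0<2/\pi$, so $T_L>T_c$ for large $L$. The same monotonicity and $\sigma(T')=0$ exclude $T_L\ge T'$ for any fixed $T'>T_c$.

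The nonzero depth seen in Ref. [6] is therefore real, but it is not the value of $\epsilon_4$ at $T_c$. The stability argument of Refs. [5,6] assumes a negative limit at $T_c$ itself. Theorem 1(a) supplies a valid connection between $\epsilon_4$ and the jump: at a fixed $T\ge T_0$ where $\epsilon_4\to0$, the sequence $\epsilon^{-1}$ has no limit point in $(0,\eta]$.

In three dimensions, Theorem 2 excludes both a surviving dip and the proposed jump $\epsilon^{-1}=5T_c/2$. It also shows why the apparent transition drifts so slowly. Jensen's inequality and Appendix C give $2.6<E<3.4$. Taking $E=3$ for illustration, $y=1$ occurs at $T\approx0.40$ for $L=56$, and reaches $T=0.30$ only near $L=530$. Our error estimates are asymptotic and do not control these sizes.

## VI. CONCLUDING REMARKS

The fourth order coefficient distinguishes the two logarithmic plasmas. In two dimensions, the fall of $\epsilon^{-1}$ is accompanied by non-Gaussian fluctuations at arbitrarily large sizes. In three dimensions, it is a crossover caused by elementary dipoles, and the fourth cumulant vanishes throughout it.

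We have not proved that the 2D depth converges, that it is universal, or that it equals $0.047$. Nor have we shown that $T_L$ is the global minimizer of $\epsilon_4$. The exponent $c$ in Theorem 2 has not been optimized.

## APPENDIX A: DUALITY TRANSFORMATION

The lattice dual to the neutral charges consists of integer heights modulo constants. For neutral $t$, Poisson summation gives

$$\sum_me^{-H(m+t)/T}\propto\sum_he^{-2\pi^2T\,h\cdot V^{-1}h}\,e^{2\pi i\,h\cdot t}.$$

Thus $f_{V/T}(t)=\langle e^{2\pi ih\cdot t}\rangle$. Since $Tu\cdot V^{-1}u=1$ and $2\pi T\,h\cdot V^{-1}u=Y$, completing the square gives $\langle e^{sX}\rangle=e^{s^2/2}\langle e^{isY}\rangle$. Analytic continuation proves Eq. (1).

For $L\ge6$, translation invariance implies

$$\langle(\operatorname{Re}m_k)^2\rangle=\tfrac12\langle|m_k|^2\rangle,\qquad\langle(\operatorname{Re}m_k)^4\rangle=\tfrac38\langle|m_k|^4\rangle.$$

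The fourth cumulant of $\operatorname{Re}m_k$ is therefore $-\frac34T^3\epsilon_4$. Rescaling to $X$ and expanding the logarithm of Eq. (1) gives Eq. (2).

## APPENDIX B: TRANSFER OPERATOR ESTIMATES

### 1. Proof of Lemma 2(a)

We use the Ising structure of height signs (see, for example, Ref. [13]) and the standard Fortuin-Kasteleyn expansion.

The torus has three connected double covers, one for each nontrivial character $\chi$ of its homology group $\mathbb Z_2^2$. Represent $\chi$ by edge signs $\chi_{xx'}$, and let $Z_\chi$ be the partition function of single-valued heights on the cover. We first prove

$$Z^2\le\sum_\chi Z_\chi. \tag{B1}$$

Write the heights on the two sheets as $h,h'$, and put $p=h+h'$ and $g=h-h'$. The action on the cover is

$$\frac T4\sum_{\langle xx'\rangle}\big[(p_x-p_{x'})^2+(g_x-\chi_{xx'}g_{x'})^2\big].$$

Given $p$ and $|g|$, the signs of $g$ form an Ising model with couplings $\frac T2\chi_{xx'}|g_xg_{x'}|$. In its Fortuin-Kasteleyn expansion, the only effect of $\chi$ is to discard bond configurations with a cycle on which $\chi=-1$.

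Sample two independent torus height fields, both pinned at the origin, and let $g$ be their difference. Independently for each $a\in\mathbb Z$, construct a bond configuration $\omega_a$ as follows. An edge with $(g_x-a)(g_{x'}-a)>0$ is open with probability $1-e^{-T(g_x-a)(g_{x'}-a)}$, and every other edge is closed. On the cover only a common shift is factored out, so the relative shift $a$ must be summed. Consequently

$$\frac{Z_\chi}{Z^2}=\Big\langle\sum_a\mathbf 1\{\chi=1\text{ on every cycle of }\omega_a\}\Big\rangle. \tag{B2}$$

Let $\mathcal H_a^+$ and $\mathcal H_a^-$ be the subgroups of $\mathbb Z_2^2$ generated by open cycles in $\{g>a\}$ and $\{g<a\}$, respectively. For large $a$, $\mathcal H_a^+$ is trivial. Almost surely it is the whole group for some very negative $a$. Hence there is an $a$ for which $\mathcal H_{a-1}^+$ is the whole group and $\mathcal H_a^+$ is not.

Cycles in $\{g<a\}$ are disjoint from cycles in $\{g>a-1\}$, so their mod 2 intersection numbers vanish. The intersection form is nondegenerate, and therefore $\mathcal H_a^-$ is trivial. The cycles of $\omega_a$ thus generate a proper subgroup, on which some nontrivial $\chi$ equals $1$. Summing Eq. (B2) over $\chi$ proves Eq. (B1).

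Two of the covers are the $L\times2L$ and $2L\times L$ tori, with a common partition function $Z'$. The third has periods $(2L,0)$ and $(L,L)$. Let $\mathcal S$ be the zero-winding transfer operator for rows of length $2L$, and let $U$ translate a row by $L$. Since $\mathcal S\ge0$ and $U$ is unitary, Eq. (6) bounds the third partition function by

$$\operatorname{Tr}(\mathcal S^LU)\le\operatorname{Tr}\mathcal S^L\le\vartheta Z'.$$

So $Z^2\le3\vartheta Z'$. Moreover, $Z'\le\operatorname{Tr}\mathcal T_0^{2L}\le\Lambda_0^L\tilde Z_0$, and Eq. (6) gives $\tilde Z_0\le\vartheta Z$. Combining these yields $\tilde Z_0^2\le3\vartheta^3\Lambda_0^L\tilde Z_0$. ∎

### 2. Proof of Lemma 2(b)

The argument adapts the loop switching of van Engelenburg and Lis [14]. A related infinite-volume identity between height and spin masses is due to Lammers [15].

On a cylinder of height $\tau$, the increments define a conserved integer flow between faces, with flux $n$ entering at the bottom and $n'$ leaving at the top. Let $F(n,n')$ be the total weight of the interior flows. In the appropriate sector,

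$$\mathcal T_v^\tau(n,n')=e^{-T(|n|^2+|n'|^2)/4}F(n,n').$$

With $q=e^{-T/2}$, the Jacobi triple product gives

$$\sum_{j\in\mathbb Z}q^{j^2}z^j=\prod_{i\ge1}(1-q^{2i})\big(1+q^{4i-2}+q^{2i-1}(z+z^{-1})\big)=\sum_{l\ge0}b_l(z+z^{-1})^l,$$

where $b_l\ge0$. We may therefore place $l$ labelled strands on each dual edge, with weight $b_l$, and orient each strand as a unit flow. Represent the boundary fluxes by $|n(x)|$ and $|n'(x)|$ oriented stubs.

At a face with $i$ incoming and $i$ outgoing strands, including stubs, pair them in all $i!$ ways, each with weight $1/i!$. Forgetting orientations produces diagrams of loops and of paths joining stubs. Their nonnegative weights do not depend on orientations. For any orientation of the stubs, $F$ is the sum of these weights, times $2^{\#\mathrm{loops}}$, over *compatible* diagrams: those in which each path joins an incoming stub to an outgoing stub.

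If no path joins bottom to top, reversing all top stubs preserves compatibility. Such diagrams cancel in $F(n,n)-F(n,-n)$. In any remaining compatible diagram, we can reverse a path joining bottom to top. This reverses its two stubs and changes the total flux from $0$ to $\pm2$.

Hence $F(n,n)-F(n,-n)$ is at most a sum of $|n|_1^2$ terms $F(\tilde n,\tilde n')$ in the sectors $\pm2$. The boundary data in these terms do not depend on $\tau$, so

$$\mathcal T_0^\tau(n,n)-\mathcal T_0^\tau(n,-n)\le C(n)\,\Lambda_2^\tau.$$

If $\varphi$ is a normalized odd eigenfunction with eigenvalue $\mu$, the left side is at least $2\mu^\tau\varphi(n)^2$. Choose $n$ with $\varphi(n)\ne0$ and let $\tau\to\infty$. This gives $\mu\le\Lambda_2$. ∎

## APPENDIX C: CLUSTER ENERGIES

We prove Lemma 4. All momentum integrals use normalized measure. Every cluster satisfies

$$H_r(n)\ge\tfrac12v_0|n|^2\ge\tfrac12v_0|n|_1. \tag{C1}$$

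Thus $H_r(n)\ge20E$ when $|n|_1\ge n_0:=40E/v_0$. Smaller clusters have diameter at most $n_0r\ll L$ and can be evaluated on $\mathbb Z^3$.

**Charged clusters.** We use Turán's power-sum argument. Suppose the support has $s\le n_0$ sites, and expand

$$\prod_{x\in\operatorname{supp}n}(1-ze^{-iq\cdot x})=\sum_{\nu=0}^sA_\nu z^\nu.$$

This polynomial vanishes at each $z=e^{iq\cdot x}$, so $\sum_\nu A_\nu n_{\nu q}=0$, where $n_q$ is the Fourier transform of $n$. Since $A_0=1$, $\sum|A_\nu|\le2^s$, and the total charge is a nonzero integer,

$$\max_{1\le\nu\le s}|n_{\nu q}|\ge2^{-s}.$$

Each map $q\mapsto\nu q$ preserves the measure on the Brillouin zone. Therefore

$$2H_r(n)\ge\frac{4^{-s}}s\int\min_{1\le\nu\le s}V^{(r)}_{\nu q}\ge c\ln r-C.$$

The last step uses $V^{(r)}_{\nu q}\ge c|q|^{-3}$ for $r^{-1/2}\le|q|\le1/s$. For large $r$, every charged cluster thus has energy at least $20E$.

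**Neutral clusters.** Watson's integral $\int\lambda_q^{-1}=0.25273\ldots$ [16] and Cauchy-Schwarz give $E<2\pi^2\cdot0.168$.

For a neutral cluster, $|n|^2$ is even. Its positive charges sum to $|n|_1/2\le|n|^2/2$, so

$$\bar\lambda:=\frac{n\cdot\lambda n}{|n|^2}\le\min\big(12,\ 6+|n|^2/2\big).$$

The symbol $V^{(r)}$ is a convex decreasing function of $\lambda\in[0,12]$. Jensen's inequality gives $H_r(n)\ge\frac12|n|^2V^{(r)}(\bar\lambda)$. For $|n|^2=4$, $|n|^2=6$ and $|n|^2\ge8$, the resulting lower bounds tend, as $r\to\infty$, to $2\pi^2$ times

$$4/8^{3/2},\qquad6/9^{3/2},\qquad8/12^{3/2},$$

respectively. Each of these numbers exceeds $0.176$.

It remains to treat two opposite unit charges at separation $z$. Their energy increases with $r$ to a positive constant times

$$\int_0^\infty t^{1/2}\,[p_t(0)-p_t(z)]\,dt,\qquad p_t(z)=\prod_\mu e^{-2t}I_{z_\mu}(2t).$$

This limit is strictly increasing in each $|z_\mu|$, so it exceeds $E$ unless the charges are neighbours. To make the bound uniform, fix $r_0$ such that the real-space value $V^{(r_0)}(0)$ exceeds $E+1$. Pairs with $|z|_1>r_0$ have energy above $E+1$ for all $r\ge r_0$, and only finitely many other separations remain.

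We conclude that there is a $\gamma>0$ such that every cluster other than a dipole has $H_r\ge E+2\gamma$ for large $r$.

**Summation.** Fix $\theta\in(0,\frac12)$ with $(1-\theta)(E+2\gamma)\ge E+\gamma$. Apply the preceding energy bounds to $(1-\theta)H_r$, and Eq. (C1) to $\theta H_r$. At most $(Cr^3)^j$ clusters with $|n|_1=j$ contain a given site. The sums in Lemma 4 are therefore bounded by their claimed right sides, multiplied by

$$\sum_{j\ge1}\Big[Cr^3\exp\Big(-\frac{\theta v_0}{8T}+\frac2{\sqrt T}\Big)\Big]^j.$$

Since $1/T\ge\ln L/(2E)$, this factor is at most $1$ for small $\delta$ and large $L$. ∎
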